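\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\mean}{mean}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic Borcherds products of singular weight for arbitrary lattices of signature $(6,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
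We study holomorphic Borcherds products of singular weight in signature $(6,2)$, with no assumption on the lattice, the group or the principal part. Up to rational similitudes, exactly twelve of them have a nonzero constant term at some cusp, and exactly four live on lattices whose determinant is not a square. Every other product is attached to one of eight elliptic curves $X_0(N)$. Three of these curves carry exactly one product each; the remaining five cases are left open. The proof relates the products to torsion-free congruence groups of genus zero and one, and their first Fourier--Jacobi coefficients to sphere packings in dimension four.
\end{abstract}

\section{Introduction}

A nonconstant holomorphic modular form for a lattice of signature $(n,2)$, $n\ge3$, has weight at least $\frac n2-1$. Borcherds products of this singular weight are hyperbolic analogues of the Macdonald identities, and Borcherds asked for their classification \cite[\S17]{Bor95}, \cite[Problem 16.2]{Bor98}.

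The existing classifications restrict the lattice. Scheithauer \cite{Sch06,Sch17} and Dittmann \cite{Dit} treated reflective products of prime or square free level. Dittmann, Hagemeier and Schwagenscheidt \cite{DHS} and Opitz and Schwagenscheidt \cite{OS} treated the finitely many simple lattices. Wang and Williams dealt with maximal lattices and with symmetric products of prime level \cite{WW22}, and proved that every product of singular weight is reflective \cite{WW23}. Recently Sun, Wang and Williams \cite{SWW} showed that there are exactly $27$ products on lattices which split two unimodular hyperbolic planes; seven of these have $n=6$. For arbitrary lattices, Li and Wang \cite{LW} proved that the number of products is finite. Their proof is a compactness argument and gives no list.

Here we take up the classification for arbitrary lattices when $n=6$. Let $V$ be a rational quadratic space of signature $(6,2)$; our sign is opposite to that of \cite{OS}. A \emph{singular product} on $V$ is a nonzero holomorphic modular form of weight $2$, with a character, for some arithmetic subgroup of $O(V)^+$, whose zeros lie on rational quadratic divisors. Every holomorphic Borcherds product of weight $2$ is of this kind. Two singular products are \emph{equivalent} if they differ by a rational similitude and a constant factor. A \emph{boundary value} is a nonzero restriction to a one-dimensional boundary component. It is an elliptic modular form of weight $2$, which we consider up to constants and $\GL_2^+(\Q)$. We abbreviate $\prod\eta(d\tau)^{r_d}$ to $\prod d^{r_d}$.

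\begin{Theorem}\label{main}
Up to equivalence there are exactly twelve singular products in signature $(6,2)$ which have a nonzero constant term at some cusp. All twelve are Borcherds products. They correspond to the rows of the following table. The product has the boundary value $f$, and $V$ is similar to $(U\oplus U\oplus L)\otimes\Q$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|}
\hline
\text{type}&f&L\\\hline\hline
4&1^82^{-4}&D_4\\
5&1^55^{-1}&A_4\\
6A&1^42^{-2}3^46^{-2}&A_2^2\\
6B&1^32^33^{-1}6^{-1}&D_4\\
8'&1^22^14^38^{-2}&A_1\oplus A_3\\
10&1^12^25^310^{-2}&A_4\\
12'&1^13^14^26^212^{-2}&L_{12}\\\hline
\end{array}
\qquad
\begin{array}{|c|l|l|}
\hline
\text{type}&f&L\\\hline\hline
8&1^42^{-6}4^{10}8^{-4}&D_4(2)\\
9&1^{-3}3^{10}9^{-3}&A_2\otimes A_2\\
12&1^{-1}2^53^36^{-3}&D_4(2)\\
16&1^{-2}2^14^68^116^{-2}&D_4(2)\\
18&1^12^{-2}3^26^49^118^{-2}&A_2\otimes A_2\\\hline
\end{array}
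\]
Here $U$ is the hyperbolic plane and $L_{12}$ is the even sublattice of $\langle1,1,1,3\rangle$.
\end{Theorem}

Most of these products are known, as twisted denominator functions of the fake monster algebra \cite{Sch06,WW22} or from \cite{SWW}. We have not found the types $16$ and $18$ in the literature.

\begin{Theorem}\label{cuspidal}
Let $F$ be a singular product which has a cuspidal boundary value $f$. Then $f$ is equivalent to the cusp form of weight $2$ for $\Gamma_0(N)$, where $N\in\{11,14,15,20,24,27,32,36\}$, and the determinant of $V$ is a square. For each of $N=11,14,15$ there is exactly one such $F$ up to equivalence. In the other five cases, $V$ is similar to the sum of two hyperbolic planes and the norm form of the definite quaternion algebra of discriminant $2$, $3$ or $5$.
\end{Theorem}

Every singular product has a boundary value, so it is covered by one of the two theorems.

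\begin{Corollary}
Up to equivalence, the even lattices of signature $(6,2)$ whose determinant is not a square carry exactly four holomorphic Borcherds products of singular weight.
\end{Corollary}

More generally, the classification is complete outside three similarity classes of rational spaces. We do not determine the products with $N=20,24,27,32,36$.

We briefly describe the method. As in \cite{WW22}, we expand $F=f(\tau)+\phi(\tau,z)e(\omega)+\cdots$ along a boundary curve on which $F$ does not vanish. The differential $f\,d\tau$ turns out to have no zeros at all on its own modular curve, which therefore has genus $0$ or $1$. At each cusp where $f$ vanishes, the exponents of $\phi$ form a sphere packing. Poisson summation links the packings at different cusps. This gives an uncertainty inequality for their densities, which excludes some of the candidates for $f$. For most of the others, the reflections of $F$ force equality, and then $\phi$ is the theta function of a lattice. Finally, if $f$ is not a cusp form, then $f$ and $\phi$ determine $F$.

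Section~\ref{sec:pre} contains preliminaries. In Section~\ref{sec:FJ} we study $\phi$, and in Section~\ref{sec:f} we list the possible $f$. Section~\ref{sec:proof} proves the upper bound in Theorem~\ref{main}, as well as Theorem~\ref{cuspidal}. The twelve products are exhibited in Section~\ref{sec:exist}.

\section{Preliminaries}\label{sec:pre}

\subsection{Roots and boundary values}
Write $Q(v)=(v,v)/2$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Let $F$ be a singular product. Its Fourier expansions involve only isotropic exponents \cite{Bor95}. By \cite{Kne} it is invariant under a congruence subgroup of $\Spin(V)$.

A \emph{root} is a vector $v\in V$ with $Q(v)>0$ such that $F$ vanishes on the \emph{mirror} $v^\perp$. By \cite[Theorems 1.2 and 1.4]{WW23}, the zeros of $F$ are simple, $F\circ\sigma_v=-F$ for the reflection in any root, and these reflections preserve a common lattice. Taking the trace of $\sigma_v\sigma_w$, we obtain
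\begin{equation}\label{cartan}
(v,w)^2\in Q(v)Q(w)\Z\qquad\text{for all roots $v,w$.}
\end{equation}
A \emph{cusp} is an isotropic line in $V$. An isotropic plane $I$ is called \emph{rootless} if no root is orthogonal to it. The cusps in $I$ form a copy of $\PP^1(\Q)$.

\begin{Lemma}\label{boundary}
\begin{enumerate}
\item The constant term of $F$ at a cusp is zero if and only if some root is orthogonal to that cusp.
\item The restriction $f$ of $F$ to the boundary component of $I$ is nonzero if and only if $I$ is rootless. In that case $f$ has no zeros in $\HH$.
\item For some $m$, whether $f$ vanishes at a cusp depends only on its image in $\PP^1(\Z/m\Z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A power of $F$ is a section of a line bundle on the Baily--Borel compactification. Its zero set has pure codimension one, so it is the closure of the mirrors. The boundary components of $v^\perp$ are those given by the isotropic subspaces orthogonal to $v$. This proves (1) and (2).

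Let $\mathcal K\subset\Spin(V)(\A_f)$ be a compact open subgroup whose rational points fix $F$. If $v$ is a root, then so is every rational vector in $\mathcal Kv$, by strong approximation for $\Spin(v^\perp)$. For suitable $m$, two cusps $c,c'$ with the same image modulo $m$ satisfy $k(c\otimes\A_f)=c'\otimes\A_f$ for some $k\in\mathcal K$. If $v\perp c$, then $kv$ is an adelic point of $\{w\perp c':Q(w)=Q(v)\}$. This variety is the product of a line and an indefinite quadric in six variables. It satisfies strong approximation, so it has a rational point in $\mathcal Kv$.
\end{proof}

\subsection{Coordinates}
Fix isotropic vectors $c,c'$ with $(c,c')=1$ and put $K=\langle c,c'\rangle^\perp$. On the tube domain in $K\otimes\C$ we write $F(Z)$ for the value of $F$ at $c'+Z-Q(Z)c$, and $F(Z)=\sum A(\lambda)e((\lambda,Z))$. The mirror of a root orthogonal to $c$ is an affine hyperplane. Every other mirror has an equation
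\[
Q(Z-y)=r,\qquad y\in K,\quad r>0 .
\]
We call $y$ its \emph{centre} and $r$ its \emph{size}. There is a largest size, because there are only finitely many orbits of mirrors.

Given an isotropic plane $I\ni c$, write $Z=(\tau,z,\omega)$ with $Q(Z)=Q(z)-\tau\omega$, where $I/\Q c$ is the $\omega$-axis and $z$ lies in the complexification of a positive definite space of dimension four. Exponents are written $\lambda=(n,\ell,t)$, with $(\lambda,Z)=n\tau+(\ell,z)+t\omega$ and $Q(\lambda)=Q(\ell)-nt$. The group $\SL_2(\Q)$ acts in the way familiar from Jacobi forms and moves any cusp of $I$ to $\infty=\Q c$. If $I$ is rootless, we always rescale $\omega$ so that
\begin{equation}\label{FJ}
F=f(\tau)+\phi(\tau,z)e(\omega)+(\text{terms with $t>1$}),\qquad \phi\ne0 .
\end{equation}
The coefficient of $\phi$ at $(Q(\ell),\ell,1)$ is a periodic function of $\ell$.

\section{The first Fourier--Jacobi coefficient}\label{sec:FJ}

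Throughout this section $I$ is rootless.

\subsection{Cusps at which $f$ vanishes}
Suppose that $f=bq^\rho+\cdots$ with $\rho>0$. Parallel hyperplane mirrors reflect one another, so they form an arithmetic progression $\alpha(Z)\in\Z$, where
\[
\alpha(Z)=n\tau+(\ell,z)+t\omega+x,\qquad t>0,\quad x\in\Q/\Z .
\]
We call $\alpha$ a positive root of \emph{height} $t$. Norms and inner products of such roots refer to their linear parts. Let $W$ be the group generated by the reflections in these mirrors, modulo its subgroup of translations. The proof of the next statement is the usual argument with the Weyl vector in a denominator formula.

\begin{Proposition}\label{weyl}
\begin{enumerate}
\item We have $F=\sum_{w\in W}\det(w)f\circ w$. In particular, $W$ acts transitively on the rootless planes through $c$.
\item The form $f$ is a power series in $q^\rho$.
\item The least height is $1$. The roots of height $1$ satisfy $Q(\alpha)=\rho$, and
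\[
\phi(\tau,z)e(\omega)=-bq^\rho\sum_{\alpha\text{ of height }1}e(\alpha(Z)).
\]
The set $P$ of their components $\ell$ satisfies $Q(\ell-\ell')/\rho\in\{2,3,4,\dots\}$ for $\ell\ne\ell'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal W$ be the chamber on which all positive roots are positive. Its closure contains the positive $\omega$-axis. If $Y=\operatorname{Im}Z$ lies in $\mathcal W$ and $-Q(Y)$ exceeds the largest size, then $F(Z)\ne0$. On this convex tube we can write $\log F=2\pi i(\lambda_0,Z)+\sum C(\lambda)e((\lambda,Z))$. Along $sY$ with $s\to\infty$, the real part of the periodic sum is bounded above by $O(s)$ and has constant mean. Hence its Fourier coefficients are $O(s)$, and $C(\lambda)\neq0$ implies $\lambda\ge0$ on $\mathcal W$. So $\lambda_0$ is an exponent of $F$, and $\mu-\lambda_0\ge0$ on $\mathcal W$ for every exponent $\mu$. It follows that $\lambda_0=(\rho,0,0)$.

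Any exponent can be moved by $W$ so that $-\mu\in\overline{\mathcal W}$. Then $0\le(\mu-\lambda_0,-\mu)=(\lambda_0,\mu)\le0$, so $\mu$ is a multiple of $\lambda_0$. The stabilizer of $\lambda_0$ in $W$ is trivial. This proves (1).

Let $\alpha$ be a simple root. The function $F/(1-e(\alpha(Z)))$ has no zeros over the truncated chambers $\mathcal W$, $\sigma_\alpha\mathcal W$ and their common wall. Comparing the linear parts of its logarithm on the two sides gives $\sigma_\alpha\lambda_0=\lambda_0+\alpha$, that is, $Q(\alpha)=t\rho$. For any positive root, the product of two adjacent parallel reflections is the translation by $\alpha/Q(\alpha)$. Therefore
\begin{equation}\label{transl}
nt/Q(\alpha)\in\Z\qquad\text{for every exponent $n$ of $f$.}
\end{equation}
For simple $\alpha$ this is (2).

By induction on the length of $w$, the vector $w\lambda_0-\lambda_0$ is the sum of the positive roots separating $\mathcal W$ from $w\mathcal W$. A root of least height is simple, since otherwise a simple reflection would lower its height. Comparing (1) with \eqref{FJ} now gives the formula for $\phi$. For distinct $\alpha,\alpha'$ of height $1$, the number $(\alpha,\alpha')=2\rho-Q(\ell-\ell')$ is nonpositive, and it lies in $\rho\Z$ by \eqref{cartan}.
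\end{proof}

To the cusp we attach the number $B=|b|/\rho$ and the number $\delta$ of points of $P$ per unit volume for the form $Q/\rho$. Thus $P$ has density $\delta/\rho^2$ for $Q$.

\begin{Lemma}\label{plancherel}
We have $\delta<1/6$. The number $\delta B^2$ is the same at all cusps of $I$ where $f$ vanishes.
\end{Lemma}

\begin{proof}
For the form $Q/\rho$, the set $P$ is the set of centres of a packing of unit balls. Blichfeldt's bound \cite{Bli} gives $\frac{\pi^2}{2}\delta\le\frac34$. The number $\delta B^2$ is the sum of the squared absolute values of the coefficients of $\phi$ per unit volume. It is unchanged by upper triangular matrices, and also by $\tau\mapsto-1/\tau$, by Poisson summation and Plancherel's formula.
\end{proof}

\subsection{The largest mirrors}
Now $f$ may or may not vanish at $\infty$. For $a\in\Q$ write $\tau^{-2}f(a-1/\tau)=b_aq^{\rho_a}+\cdots$. If $\rho_a>0$, let $P_a$, $\delta_a$, $B_a$ be the above data in these coordinates. Let $r$ be the largest size of a mirror, $\Sigma\subset K$ the set of centres of the mirrors of size $r$, and $\Sigma_a$ the subset with $\tau$-coordinate $a$. Put $X=\{a:\Sigma_a\ne\emptyset\}$.

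\begin{Proposition}\label{poisson}
We have $r=\max\rho_a$ and $X=\{a:\rho_a=r\}$. The set $\Sigma$ is determined by $f$ and $\phi$. For $a\in X$, the $z$-coordinate maps $\Sigma_a$ onto $-P_a$, and its fibres are the orbits of $\omega\mapsto\omega+1$. For $a\in X$ and $\lambda=(Q(\ell),\ell,1)$,
\begin{equation}\label{key}
A(\lambda)=\frac{b_a\delta_a}{r^2}\,\mean_{y\in\Sigma_a}e(-(\lambda,y)).
\end{equation}
\end{Proposition}

\begin{proof}
Substitute $Z=(a-1/\tau',\,z'/\tau',\,\omega'-Q(z')/\tau')$. For $y=(a,z_0,\omega_0)$ and any $s$,
\[
\tau'\bigl(Q(Z-y)-s\bigr)=(Q(z_0)-s)\tau'-(z_0,z')+\omega'-\omega_0 .
\]
So a mirror with centre $y$ and size $s$ becomes a positive root at the cusp $a$, of some height $t\ge1$ and of norm $t^2s$. By \eqref{transl}, $\rho_a$ is a positive integral multiple of $ts$. Hence $s\le\rho_a$, with equality exactly for the roots of height $1$. This proves everything except \eqref{key}. Proposition~\ref{weyl}(3) at the cusp $a$ reads
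\[
\phi(\tau,z)=-\frac{b_a}{(\tau-a)^2}\sum_{y\in\Sigma_a/\Z}e\Bigl(-\omega_0-\frac{Q(z-z_0)}{\tau-a}\Bigr).
\]
Since $\int e(-Q(u)/\tau-(\ell,u))\,du=-\tau^2e(Q(\ell)\tau)$, formula \eqref{key} follows.
\end{proof}

We write $\theta_L=\sum_{\ell\in L}q^{Q(\ell)}e((\ell,z))$, and $L'$ for the dual lattice.

\begin{Corollary}\label{lattice}
Suppose that $0\in X$ and that, for every exponent $\lambda$ of $\phi$, the number $e((\lambda,y))$ does not depend on $y\in\Sigma_0$. Then, after a change of coordinates fixing $\tau$, there is a lattice $L$ such that
\[
\phi=\frac{b_0\delta_0}{r^2}\,\theta_L,\qquad P_0=L',\qquad \det L=\delta_0^2/r^4 .
\]
\end{Corollary}

\begin{proof}
After a translation, $0\in\Sigma_0$. After a substitution $(\tau,z+\tau x,\omega+(z,x)+\tau Q(x))$, the vector $(0,0,1)$ is an exponent. Then every $(0,z_0,\omega_0)\in\Sigma_0$ has $\omega_0\in\Z$, and every $\ell$ occurring in $\phi$ lies in the dual $L$ of the lattice generated by the $z_0$. By \eqref{key}, all $\ell\in L$ occur, with the stated coefficient. Poisson summation gives $P_0=L'$.
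\end{proof}

The next statement is a form of the uncertainty principle for finite Fourier transforms.

\begin{Corollary}\label{uncertainty}
Suppose that $f=bq+\cdots$, that $0\in X$ and that $r=1/N$ with $N\in\Z$. Let $\delta$ and $P$ belong to the cusp $\infty$.
\begin{enumerate}
\item For every root $\alpha$ of height $1$ we have $\alpha(\Sigma_0)\subset X$ and
\[
\mu:=\mean_{y\in\Sigma_0}e(-\alpha(y))=-\frac{b}{b_0\delta_0N^2},\qquad N^2\delta\delta_0=|\mu|^{-2}\ge1 .
\]
\item If $X=\Z$, then $N^2\delta\delta_0=1$ and Corollary~\ref{lattice} applies.
\item Let $\Lambda$ and $\Lambda_0$ be generated by the differences of elements of $P$ and of $P_0$. Then $\Lambda$ and $\Lambda_0(N)$ are even, and unimodular at all primes not dividing $N$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The reflection $\sigma_\alpha$ preserves $\Sigma$ and adds $\alpha(y)$ to the $\tau$-coordinate of $y$. So $\alpha(\Sigma_0)\subset X$. The formula for $\mu$ is \eqref{key} for the exponent $\lambda_0+\alpha$, and Lemma~\ref{plancherel} gives its absolute value. This proves (1), and (2) follows. The lattices in (3) are even by Proposition~\ref{weyl}. Translating $z$ by a vector of $\Lambda'$ multiplies $\phi$ by a constant, so $\Lambda'\subset\Lambda_0$. Likewise $\Lambda_0'\subset\Lambda$. Hence $N\Lambda_0\subset\Lambda_0'\subset\Lambda\subset\Lambda'\subset\Lambda_0$.
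\end{proof}

\section{The boundary values}\label{sec:f}

Let $f$ be a boundary value and $\Gamma\subset\PSL_2(\Q)$ its stabilizer, which is a congruence group. It is torsion-free, because $f$ has no zeros in $\HH$. By Proposition~\ref{weyl}(2), $q^\rho$ is a local parameter on the modular curve $X_\Gamma$ at a cusp where $f$ vanishes. So $f\,d\tau$ is holomorphic and nonzero there. We call the other cusps \emph{poles}; at these $f\,d\tau$ has a simple pole. Since $f\,d\tau$ has no zeros, \emph{either $X_\Gamma$ has genus zero and there are two poles, or it has genus one and there are none}.

\begin{Lemma}\label{level}
After conjugating by $\GL_2^+(\Q)$, there is an $N$ such that $\Gamma$ contains $\Gamma_1(N)$ and every parabolic element of $\Gamma$ lies in $\Gamma_0(N)$.
\end{Lemma}

\begin{proof}
Let $1+n_c$ generate the stabilizer of a cusp $c$, with $n_c$ nilpotent, and put $N(c,c')=|\tr(n_cn_{c'})|\in\Z$. The closure of $\Gamma$ meets each adelic unipotent group in a product over the primes. Hence the $p$-part of the width of $c$, and that of $N(c,c')$, are locally constant functions of the images of the cusps in $\PP^1(\Q_p)$. By strong approximation some pair $c\ne c'$ minimizes all $p$-parts at once. Move it to $\infty,0$, with widths $1,N$. The two parabolic elements generate a dense subgroup of $\Gamma_1(N)$ in the congruence topology. If $a/d$ is in lowest terms and has width $w$, then $N$ divides $N(\infty,a/d)=d^2w$ and $N(0,a/d)=a^2Nw$. So $w\in\Z$, and the stabilizer of $a/d$ lies in $\Gamma_0(N)$.
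\end{proof}

\begin{Proposition}\label{genusone}
If $X_\Gamma$ has genus one, then $f$ is the cusp form for $\Gamma_0(N)$, with $N$ as in Theorem~\ref{cuspidal}.
\end{Proposition}

\begin{proof}
The widths for $\Gamma$ are multiples of those for $\Gamma_0(N)$. So the valence formula shows that the index of $\Gamma_0(N)$ is at most six times its number of cusps. The quotient of these two numbers is multiplicative in $N$. It equals $6$ exactly for the eight stated levels, and then $f$ has the same divisor as the cusp form for $\Gamma_0(N)$. It is less than $6$ exactly for $N\le10$ and $N=12,16,18,25$. Of these, $X_1(N)$ has positive genus only for $N=16,18,25$, where the genus is $2,2,12$.

The map $X_1(N)\to X_\Gamma$ ramifies only at cusps. There the ramification index divides that of $X_1(N)\to X_0(N)$. For $N=25$ the indices are $1$ or $5$, which contradicts the total ramification $22$. For $N=18$ they are $1$ or $3$, so exactly one cusp ramifies. But the index depends only on the $3$-adic position, which is shared by at least two cusps. For $N=16$ the ramified cusps are among the six Weierstrass points. So the pullback of $f\,d\tau$ has a double zero, and the index there is $3$. This does not divide the degree $4$ of $X_1(16)\to X_0(16)$.
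\end{proof}

\begin{Proposition}\label{genuszero}
If $X_\Gamma$ has genus zero, then $f$ together with either of its poles is equivalent to one of the twelve forms in Theorem~\ref{main} together with the cusp $\infty$.
\end{Proposition}

\begin{proof}
Now $\Gamma$ is generated by parabolic elements, so it lies between $\Gamma_1(N)$ and $\Gamma_0(N)$. It is therefore conjugate to one of Sebbar's fifteen groups \cite{Seb}:
\[
\Gamma_0(N)\ (N=4,6,8,9,12,16,18),\quad\Gamma_1(N)\ (N=5,7,8,9,10,12),\quad\Gamma_0(16)\cap\Gamma_1(8),\quad\Gamma(5).
\]
The two poles determine $f$. No nontrivial automorphism of $\Gamma\backslash\HH$ fixes both of them. Indeed, it would fix $f\,d\tau$ and be represented by a parabolic element of $\PSL_2(\Q)$, which would lie in $\Gamma$.

For $\Gamma(5)$, Lemma~\ref{boundary}(3) makes the poles opposite vertices of the icosahedron, and these are fixed by a rotation. For the groups $\Gamma_1(N)$ and $\Gamma_0(16)\cap\Gamma_1(8)$ it makes the set of poles a union of fibres of $X_\Gamma\to X_0(N)$. Two fibres with one point each are fixed by the deck group, so the poles form one fibre. This excludes $N=7,9$, where the degree is $3$. In the other cases the normalizer moves that fibre to the one over $\infty$. For $N=16$ it is fixed pointwise by $\tau\mapsto\tau+\frac12$. We are left with the types $5,8',10,12'$.

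Let $\Gamma=\Gamma_0(N)$ and let $h$ be maximal with $h^2\mid N$. The normalizer acts transitively on the cusps \cite[\S3]{CN}. Call the cusps $j/h$ the neighbours of $\infty$, and transport this notion by the normalizer. If $f$ vanishes at a cusp $a$ of denominator $d$ and width $w$, then $\rho_a=1/(d^2w)\le1/N$, with equality exactly for the neighbours of $\infty$. So $r=1/N$, and $X$ consists of the neighbours which are not poles, provided there are any.

For $N=6$ there are three classes of pairs of cusps. If the poles are neighbours, then so are the other two cusps. These would satisfy $\delta\delta_0\ge1/36$, against Lemma~\ref{plancherel}. The other pairs give the types $6A$ and $6B$.

For $N=4,8,9,12,16,18$ the normalizer acts on the sphere $X_0(N)$ as the rotation group of a regular triangle, square, tetrahedron, hexagon, octahedron and cube. The vertices are the cusps, and the edges join neighbours. The poles $s_1,s_2$ are not antipodal. In a stereographic coordinate $x$, the differential $f\,d\tau$ is a multiple of $dx/((x-s_1)(x-s_2))$. By symmetry and Lemma~\ref{plancherel}, the density at a vertex $s$ satisfies
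\begin{equation}\label{chord}
\delta(s)=\text{const}\cdot\|s-s_1\|^2\,\|s-s_2\|^2
\end{equation}
for the chordal distance.

If the poles are adjacent on the hexagon, the other vertices have densities proportional to $1,4,4,1$, in this order. Corollary~\ref{uncertainty}(1) for the first two gives a density $\ge2/12$. If the poles are adjacent on the cube, the other densities are proportional to $1,1,1,1,3,3$, and two of the small ones are adjacent. This gives a density $\ge3/18$. Both conclusions contradict Lemma~\ref{plancherel}. On each of the six figures one class of pairs remains. These are the types $4,8,9,12,16,18$.

In all twelve cases an automorphism exchanges the two poles. The eta quotients in the table have the required orders at the cusps.
\end{proof}

Let $f$ be one of these twelve forms, with $N$ the number in the name of its type. Replace $\tau$ by $\tau/N$, so that $r=1$ at the pole $\infty$. We call the function $a\mapsto\delta_a$ on $X$, up to a constant factor, the \emph{profile} of $f$. For the types $4,5,6A,6B,8,8',10,12'$ we have $X=N\Z$. (For $8'$ and $12'$, the width of the cusp $\frac12$ is twice its width for $\Gamma_0(N)$.) For the other types, \eqref{chord} shows that the profile takes the following values at equally spaced points of a period of length $N$, where $0$ marks a point outside $X$:
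\[
9:\ (0,1,1),\qquad12:\ (1,4),\qquad16:\ (0,1,2,1),\qquad18:\ (1,1,3).
\]
The least period of the profile is always $N$. The profile distinguishes all types except for the pairs $6A,6B$ and $8,8'$.

\section{The proofs of the uniqueness statements}\label{sec:proof}

\subsection{Products with a constant term}
Suppose that $F$ has constant term $1$ at the cusp $\Q c$, and scale $K$ so that $r=1$. By Lemma~\ref{boundary} every isotropic plane through $c$ is rootless. So each isotropic ray in the cone of exponents carries a boundary value, and $F-1$ is the sum of their nonconstant terms. Let $u$ be the vector $(1,0,0)$ on such a ray, in the normalization \eqref{FJ}. By Proposition~\ref{poisson}, $\Sigma\cap(y+\Q u)=y+\Z u$ for all $y\in\Sigma$. In particular $u$ is determined by $\Sigma$. The boundary value on the ray is
\[
f\bigl(((u,Z)-\tau_0)/N\bigr),\qquad f=\textstyle\prod d^{r_d}=1-r_1q+\cdots,
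\]
for some $f$ in the table and some $\tau_0$. Note that $r_1\ne0$ in all cases, and that $f$ has $b_0=-\prod d^{-r_d/2}$. An exponent with $t=1$ is the smallest one on its own ray, so its coefficient has absolute value $|r_1|$ for the type of that ray.

\begin{Proposition}\label{determine}
If $f$ is not a cusp form, then $f$ and $\phi$ determine $F$.
\end{Proposition}

\begin{proof}
Let $F$ and $\tilde F$ have the same $f$ and $\phi$, and put a pole at $\infty$. Then they have the same set $\Sigma$, and hence the same vector $u$ and the same profile on every ray. Their boundary values on a ray therefore agree, unless the types are $6A,6B$ or $8,8'$. In these two cases the numbers $|b_a|$ have ratio $(9/8)^{\pm1}$ or $\sqrt2^{\,\pm1}$. By \eqref{key} for that ray, the coefficients of $F$ and $\tilde F$ at an exponent with $t=1$ have the same ratio in absolute value. But this is the ratio of the numbers $r_1$ of two types with the same profile, which is $1$, $(4/3)^{\pm1}$ or $2^{\pm1}$. This contradiction shows that $F=\tilde F$.
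\end{proof}

\begin{Proposition}\label{upper}
There are at most twelve classes of singular products with a nonzero constant term, one for each row of the table.
\end{Proposition}

\begin{proof}
We show that $F$ has a pair $(f,\phi)$ out of twelve, up to equivalence.

\emph{Case 1: $F$ has a boundary value of type $8$, $9$, $12$ or $18$.} In each of these figures some vertex which is not a pole has exactly one neighbour which is not a pole. Put these vertices at $\infty$ and $0$. Then $X=\Z$, and by \eqref{chord} the ratio $\delta:\delta_0$ is $1:1$, $1:1$, $4:9$ and $1:4$, respectively. Corollary~\ref{uncertainty}(2) gives $\delta_0=\frac18,\frac19,\frac18,\frac19$ and $\phi=-b\theta_L$. Here $L'(N)$ is even, without vectors of norm $2$, and of determinant $64$ or $81$.

For determinant $64$ it is $D_4(2)$, by the uniqueness of the densest lattice packing in dimension four \cite{CS}. For determinant $81$ a maximal even overlattice has determinant $9$, so it is $A_2^2$. Our lattice is then the kernel of a map $A_2^2\to\F_3$ which is nonzero on all vectors of norm $2$. Such a map is unique up to a sign on each summand, and we obtain $A_2\otimes A_2$.

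\emph{Case 2: $F$ has a boundary value of type $16$.} Let the octahedron have vertices $x=0,\infty,\pm1,\pm i$ and poles $x=0,1$. Put the vertex $x=i$ at $\tau=\infty$. After a translation $X=\{0,\frac14\}+\Z$, and $\delta_0=2\delta$ by \eqref{chord}. The argument of $\mu$ is that of $-b/b_0$, which is the change of $\arg f$ along the imaginary axis. This axis is an edge from $x=i$ to $x=\infty$, or a mirror image of it. Along that edge the argument of $dx/(x(x-1))$ changes by $\pm\pi/4$. As $\mu$ is a mean of the numbers $1$ and $-i$, we get $\mu=(1-i)/2$. Hence $\delta=\frac1{16}$ and $\delta_0=\frac18$.

Since $\delta_0$ is rational, $\Lambda_0(16)$ has square determinant. By Corollary~\ref{uncertainty}(3) its maximal even overlattices are copies of $D_4$. So $P_0$, rescaled and translated, is a periodic subset of $D_4$ of relative density $\frac14$ with no differences of norm $2$. The Delaunay cells of $D_4$ are cross-polytopes with eight vertices. Each contains at most two points of our set, and two only if they are opposite. By the density, each contains exactly two. The set is therefore invariant under all vectors of norm $4$, and it is a coset of $2D_4'\cong D_4(2)$. Thus $P_0$ is a coset of $\Lambda_0$, and $\Lambda_0'\cong D_4(4)$.

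For two roots of height $1$, the difference $\alpha(y)-\alpha'(y)\in\Q/\Z$ is an affine function of the coordinate $z_0$ of $y\in\Sigma_0$, with values in $\{0,\pm\frac14\}$. If it were always constant, $P$ would lie in a coset of $\Lambda_0'$, whose density is only $\frac1{32}$. So for some pair its image is $\{\pm\frac14\}$. Choose coordinates in which this $\alpha$ is $\omega-\tau$ and $0\in\Sigma_0$. Then $\omega_0\equiv0$ for $z_0$ in a sublattice $\Lambda_1\subset\Lambda_0$ of index two, and $\omega_0\equiv\frac14$ otherwise. By \eqref{key}, $\phi$ is determined by $\Lambda_1$, and $P=\Lambda_1'$. This is an overlattice of $D_4(4)$ of index two without vectors of norm $2$. There are three of these, and they are permuted transitively by $O(D_4)$.

\emph{Case 3: none of these five types occurs.} Work at a cusp with constant term $1$, with $r=1$ and $0\in\Sigma$. On every ray we have $u\in\Sigma$ and $(u,\Sigma)=X=N\Z$, and we may take $\tau_0=0$. Choose a ray for which $N$ is maximal, and let $\lambda$ be an exponent of its $\phi$. Then $\lambda=\tilde u/\tilde N$, where the tilde refers to the ray of $\lambda$. So $(\lambda,\Sigma)=\Z$, and Corollary~\ref{lattice} gives $\phi=-\tilde r_1\theta_{L_0}$ for a lattice $L_0$. Moreover $-\tilde N=(u,\tilde u)\in N\Z$, whence $\tilde N=N$. For two such exponents we get $Q(\ell-\ell')=-(\lambda,\lambda')\in\frac1N\Z$. Thus $L=L_0(N)$ is even, and Corollary~\ref{lattice} gives
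\[
\det L=\tilde r_1^{\,2}\prod d^{r_d}.
\]
The two rays can have different types only if $N=6$. Then $\det L$ would be $81/16$ or $64/9$. So the types agree, and $\det L=4,5,9,4,8,5,12$ for the seven types in the left half of the table.

By reduction theory \cite[Ch.~15]{CS}, the even positive definite lattices of rank four with these determinants are $D_4$, $A_4$, $A_2^2$, $A_1\oplus A_3$, and, for determinant $12$, the two lattices $L_{12}$ and $A_2\oplus A_1^2$. The last one is impossible. In the coordinates of the table, the form of type $12'$ has order $\rho=\frac13$ after the cusp $\frac14$ is moved to $\infty$ by an element of $\SL_2(\Z)$. The set $P$ there would contain a translate of $A_2'$, and hence two points with $Q(\ell-\ell')=\rho$. This contradicts Proposition~\ref{weyl}(3).
\end{proof}

\subsection{The proof of Theorem~\ref{cuspidal}}
By Proposition~\ref{genusone}, $f=q+\cdots$ is the eta product of weight $2$ and level $N$. We have $r=1/N$, $b_0=-1/N$ and $X=\frac1h\Z$, where $h\in\{1,2,3,4,6\}$ is maximal with $h^2\mid N$. The number $\mu=1/(N\delta_0)$ is real and is a mean of $h$-th roots of unity. So it is rational. Hence $\Lambda_0(N)$ has square determinant, and by Corollary~\ref{uncertainty}(3) it spans the norm form of a definite quaternion algebra which is unramified outside $N$. Since $N$ has at most two prime factors, exactly one prime ramifies. This proves the assertions about $V$.

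Let $N\in\{11,14,15\}$. A product with boundary value $f$ exists by \cite{Sch06}. For uniqueness, Corollary~\ref{uncertainty}(2) gives $\phi=-\theta_L$, where $L$ is even of level $N$ and determinant $N^2$, and $\Sigma$ is the dual of $K_0=U\oplus L$. Proposition~\ref{weyl}(3) at the various cusps shows that no lattice $L_d=(L'\cap d^{-1}L)(d)$ with $d\mid N$ has a vector of norm $2$.

This determines the genus of $L$. Write $\theta_L(\tau,0)=E+\kappa f$, where $E$ is the Eisenstein series of the genus. Its coefficient of $q$ is positive, because $Q$ represents $1$ everywhere locally. So $\kappa<0$. For $p\mid N$, the Atkin--Lehner involution sends $f$ to $\varepsilon_pf$, and it sends $\theta_L$ and $E$ to $\gamma_p$ times the corresponding series for $L_p$. Here $\gamma_p=\pm1$ is the Weil index of the $p$-part of $L'/L$. The same reasoning for $L_p$ gives $\gamma_p\varepsilon_p\kappa<0$. So $\gamma_p=\varepsilon_p$, which fixes the discriminant form. Consequently $K_0$ is unique up to isometry.

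Since the $L_d$ have no vectors of norm $2$, the lattice $L$ admits no reflections. Let $W_0$ be the full reflection group of $K_0$. No reflection in $W_0$ fixes $\lambda_0$, so its stabilizer is trivial. The reflections generating $W$ preserve $\Sigma$. Hence $W\subset W_0$, and their translation parts lie in $\Sigma$. For $\sigma\in W_0$ the ray of $\sigma\lambda_0$ is again rootless, so $\sigma\in W$ by Proposition~\ref{weyl}(1). Therefore
\[
F=\sum_{w\in W_0}\det(w)f\bigl((w\lambda_0,Z)\bigr).
\]
By the same proposition, $W_0\lambda_0$ is the set of all primitive isotropic vectors in the cone which are fixed by no reflection of $K_0$. So $K_0$ determines $F$ up to sign.\qed

\section{The twelve products}\label{sec:exist}

It remains to exhibit twelve inequivalent Borcherds products of weight $2$, each having a cusp which is orthogonal to no root.

Let $M$ be an even lattice of signature $(6,2)$ with square determinant, and let $D=M'/M$. Consider a set of pairs $(\gamma,a)$ which is symmetric under $\gamma\mapsto-\gamma$, where $a\equiv Q(\gamma)$ and $1/a$ is a positive divisor of the level. By \cite{Bor99} and \cite[Theorem 13.3]{Bor98}, there is a holomorphic Borcherds product whose roots are the $v\in\gamma$ with $Q(v)=a$, provided that $\sum c_g(\gamma,a)=0$ for every cusp form $g$ of weight $4$ for the Weil representation. On even functions on $D$, this representation lets $T$ act by $e(Q(\gamma))$ and $S$ by $-|D|^{-1/2}$ times the Fourier transform. By \cite{BK}, compare \cite[\S\S2--3]{OS}, the pair $(\gamma,a)$ contributes
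\begin{equation}\label{weight}
\frac{120\,a^3}{\sqrt{|D|}}\prod_{p\mid\,|D|}\frac{\nu_p}{1-p^{-4}}
\end{equation}
to the weight, where $\nu_p$ is the $p$-adic density of the solutions of $Q(v)=a$ in $\gamma$.

\subsection{Level dividing $6$}
Let $\{p,p'\}=\{2,3\}$, and let the $p$-part $D_p$ of $D$ be the nonsplit quadratic space over $\F_p$ of dimension $4$ or $6$. We define subsets $A^-$ and $A^+$ of $D_p$, on which $Q$ is congruent to $1/p$ and $-1/p$.
\begin{itemize}
\item In dimension $4$, the set $A^-$ is empty and $A^+$ consists of all classes of norm $-1/p$.
\item For $D_2=E_6/2E_6$, the set $A^-$ is the class of one root of $E_6$, and $A^+$ consists of the $15$ classes of the roots orthogonal to it.
\item For $D_3=\F_3^6$ with $Q=\frac13\sum x_i^2$, the sets $A^-$ and $A^+$ consist of the vectors with one and with two nonzero coordinates.
\end{itemize}
In level $p$ we take the pairs $(\gamma,1/p)$ with $\gamma\in A^-$. In level $6$ the $p'$-part of $D$ will be a hyperbolic plane. There we add all pairs $(\gamma,1/6)$ whose $p$-component lies in $A^+$, and all pairs $(\gamma,1/p')$ whose $p$-component is zero.

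The local density at a prime $l$ is $1$ if the $l$-component of $\gamma$ is nonzero. Otherwise it is $1\mp l^{-m/2}$, according as the unimodular Jordan component, of rank $m$, is split or not. So \eqref{weight} gives the following contributions, which add up to $2$ in each row.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|c|c|c|}
\hline
p&M&a=1/p&a=1/6&a=1/p'\\\hline\hline
2&U(2)^2\oplus D_4&2&&\\
2&U\oplus U(6)\oplus D_4&&1&1\\
2&U(2)\oplus U(6)\oplus D_4&13/20&3/4&3/5\\\hline
3&U(3)^2\oplus A_2^2&2&&\\
3&U\oplus U(6)\oplus A_2^2&&1&1\\
3&U(3)\oplus U(6)\oplus A_2^2&14/15&2/3&2/5\\\hline
\end{array}
\]

We check the obstruction. We may assume that $g$ is invariant under the stabilizer of our data in $O(D)$. For $p=3$ the invariant part of $\C[D_3]$ involves only the trivial and the Steinberg representation of $\SL_2(\F_3)$; in dimension $6$ it is the sixth symmetric power of a two-dimensional irreducible representation. For $p=2$ the sign character can occur as well. None of these representations admits a cusp form of weight $4$ for $\SL_2(\Z)$. This settles level $p$.

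In level $6$ the form $g$ is induced from $G\otimes\e_0$, where $G$ is a cusp form for $\Gamma_0(p')$ with values in $\C[D_p]$. The trace of $G$ to $\SL_2(\Z)$ vanishes. Let $H_\gamma[a]$ denote the coefficients of $H=G|S$. It follows that the obstruction is $p'-1$ times
\[
-\sum_{\gamma\in A^-}H_\gamma[1/p]+\sum_{\gamma\in A^+}H_\gamma[1/6]+H_0[1/p'].
\]
The form $H(p'\tau)$ is again modular for $\Gamma_0(p')$. Its Steinberg part is induced from the newform $q-2q^2-3q^3+\cdots$ of level $6$, whose Atkin--Lehner signs are $+1$, multiplied by an even function $\xi$ on the isotropic vectors of $D_p$. Put $s=|D_p|^{1/2}$ and $k^\pm(x)=\sum_{\gamma\in A^\pm}e((x,\gamma))$. The displayed expression then equals
\[
\xi(0)+\frac1{ps}\sum_x\xi(x)\bigl(p-p'k^-(x)-k^+(x)\bigr).
\]
The values of $(k^-,k^+)$, first at $0$ and then at the nonzero isotropic vectors, are
\[
\begin{array}{lll}
p=2:&(0,10),\,(0,2)\ \text{ in dimension }4,&(1,15),\,(-1,5),\,(1,-1)\ \text{ in dimension }6,\\
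p=3:&(0,30),\,(0,3)\ \text{ in dimension }4,&(12,60),\,(3,-3),\,(-6,15)\ \text{ in dimension }6.
\end{array}
\]
In each case the expression vanishes.

The sign character occurs only for $E_6/2E_6$. The corresponding part of $H(6\tau)$ is the newform $q+3q^3+\cdots$ of level $12$, multiplied by a function $\xi$ on the $36$ root classes with $S\xi=-\xi$. Evaluating this relation at $0$ and at $\gamma\in A^-$ gives $\sum_{A^+}\xi=3\xi(\gamma)$, as required.

Finally, take a primitive isotropic vector $x\in M'$ in the dual of the summand $U(6)$, or of $U(p)$ in level $p$. By Witt's theorem we can position $A^-$ so that none of its elements is orthogonal to $x$ in $D_p$. Then $(x,v)\notin\Z$ for every root $v$.

\subsection{Level $8$}
Let $M=U\oplus U(8)\oplus D_4(2)$. Following Scheithauer \cite{Sch06}, we induce $\e_0$, divided by the eta quotient $1^42^{-2}4^{-2}8^4$, from $\Gamma_0(8)$ to $\SL_2(\Z)$. The eta quotient vanishes only at $\infty$ and $0$, with leading terms $q$ and $-\frac18q^{1/8}$. So the principal part is $q^{-1}\e_0+\sum q^{-1/8}\e_\gamma$, summed over the $256$ classes of norm $1/8$. The local densities are $\frac12$ and $1$, and the weight is $1+1$. If $x\in U(8)$ and $y\in U$ are primitive and isotropic, then no root is orthogonal to $x+2y$.

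\subsection{Level $4$}
Let $V$ be spanned by the lattice $A_3(\frac14)^2\oplus\langle-1\rangle^2$. Its dual $J\cong A_3'(4)^2\oplus\langle-1\rangle^2$ is odd and integral. Let $M$ be the even sublattice of $J$, so that $|D|=2^{10}$. If $\varrho$ is the Weyl vector of $A_3$, then $x=(\varrho,\varrho,\frac32,\frac12)$ is isotropic and $M'=J'\cup(x+J')$. Hence $M$ has level $4$. We take the $24$ pairs $(\alpha+M,\frac14)$, where $\alpha$ runs through the roots of the two copies of $A_3$, and the pair $(J\setminus M,\frac12)$. For $v$ in any of these classes we have $(x,v)\notin\Z$.

All local densities are $1$. For $v\in\alpha+M$, choose a root $\beta$ of $A_3$ at angle $\pi/3$ to $\alpha$. Then $4\beta\in M$ has odd inner product with $v$, and adding it changes $Q(v)$ by an odd integer. For the last class, write $J\otimes\Z_2=\langle3,3,-1,-1\rangle\oplus J_1(4)$ with $J_1$ even. An odd vector satisfies $(v,v)\equiv1\bmod4$ exactly when three of its first four coordinates are odd. This holds for half of the odd vectors, and Hensel's lemma applies to them. So \eqref{weight} gives the weight $\frac32+\frac12$.

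The Weil representation on even functions factors through $\PSL_2(\Z/4\Z)\cong S_4$. The cusp forms of weight $4$ for $\Gamma(4)$ form an irreducible representation $\pi$, with orthonormal basis
\[
\eta^6\,\frac{\vartheta_3^2+\vartheta_4^2}{\sqrt2}=\sqrt2\,q^{1/4}+\cdots,\qquad\eta^6\vartheta_2^2=4q^{1/2}+\cdots,\qquad\eta^6\,\frac{\vartheta_3^2-\vartheta_4^2}{\sqrt2}
\]
in terms of Jacobi's theta constants. In this basis $S_{11}=\frac12$ and $S_{12}=1/\sqrt2$. Let $u$ and $w$ be the characteristic functions of our classes of norm $\frac14$ and $\frac12$, and let $u_\pi,w_\pi$ be their $\pi$-isotypic parts. Among the irreducible representations, only $\pi$ has both $i$ and $-1$ as eigenvalues of $T$. So the sum of the squared absolute values of the obstructions, over an orthonormal system of copies of $\pi$, is
\begin{equation}\label{sumsq}
2\|u_\pi\|^2+16\|w_\pi\|^2+16\langle u,Sw\rangle .
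\end{equation}
We have $\langle u,Sw\rangle=-24/32$ and $\langle u,Su\rangle=-24\cdot12/32=-9$. The only other irreducible representation with the eigenvalue $i$ is $\pi\otimes\operatorname{sgn}$, where the corresponding entry of $S$ is $-\frac12$. Since $\|u\|^2=24$, we get $\|u_\pi\|^2=3$.

The element $ST^2S$ acts by $-1$ on $w_\pi$ and by $+1$ on $w-w_\pi$. The number $\langle w,ST^2Sw\rangle$ is the mean of $e(2Q)$ on $D$. This mean is $(-\frac12)^2$ on $J'$ and $-(\frac i2)^2$ on $x+J'$, so it equals $\frac14$. Hence $\|w_\pi\|^2=\frac38$. Thus \eqref{sumsq} is $6+6-12=0$, and the product exists.

\subsection{Nonsquare determinants and inequivalence}
By Dittmann and Wang \cite{DW}, the Gritsenko lifts of the theta blocks of the root systems $A_4$, $A_1\oplus B_3$, $A_1\oplus C_3$ and $B_2\oplus G_2$ are reflective Borcherds products of weight $2$. Their lattices have determinants $5,5,2,3$ modulo squares. By Theorem~\ref{cuspidal} each has a nonzero constant term at some cusp. The first is reflective for a lattice of level $5$, whereas the second has two roots whose norms have ratio $2$. So these four products are inequivalent.

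For each of the other eight, split the divisor according to the square class of $Q(v)$. The contributions of the parts to the weight are their relative volumes \cite{Kud}. So the resulting partition of $2$ is an invariant. The spaces spanned by $U^2\oplus D_4$ and $U^2\oplus A_2^2$ are not similar. These two invariants separate all eight products, except those on $U\oplus U(6)\oplus D_4$ and $U\oplus U(8)\oplus D_4(2)$. The latter has two orthogonal roots of equal norm. For the former, two roots of equal norm have the same anisotropic $3$-component in $D$ up to sign, so they are never orthogonal.

We have found twelve inequivalent Borcherds products with a nonzero constant term. Together with Proposition~\ref{upper}, this proves Theorem~\ref{main}.\qed

\end{document}
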